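\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\nnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\DeclareMathOperator{\Tr}{Tr}
\let\Re\relax\DeclareMathOperator{\Re}{Re}

\title[$v$-representability for arbitrarily long times]{Non-interacting $v$-representability for arbitrarily long times}
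\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On almost every flat torus of dimension two or three, we show that every positive and sufficiently regular time-dependent density is exactly the density of $N$ non-interacting fermions moving in a smooth local potential. The time interval is arbitrary and nothing is assumed to be small. The initial state is part of the construction. It is a mixed state or, for an even number of electrons, a pure spin singlet. In particular, a regular density of a Coulomb system has an exact non-interacting representation for as long as it stays positive.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Time-dependent density functional theory (TDDFT) replaces $N$ interacting electrons by $N$ non-interacting ones, which move in a suitable local potential and have the same density at every time \cite{RG84,vL99}. Whether such a non-interacting system exists is the \emph{$v$-representability problem}. The whole Kohn--Sham approach depends on the answer.

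For short times, the problem was recently solved on the torus by Lauritsen, Lewin and Oldenburg. They treated analytic densities in \cite{LLO26a,LLO26b} and densities of finite Sobolev regularity in \cite{LLO26c}; see also \cite{LLO26d} for a variant with an imaginary potential. In these works the initial state is given, the potential is eliminated, and one solves a nonlinear Schr\"odinger equation that loses derivatives. The representation lasts only as long as the solution of that equation, which need not cover the physical process of interest. For long times there is an explicit inversion formula when all the particles occupy one orbital \cite{RPL15}, but the Pauli principle forbids this for more than two electrons. In lattice models, the potential is known to reach singular times \cite{CD26}.

In this paper we \textbf{remove the restriction to short times}. We use a freedom that is built into Kohn--Sham theory: the initial state of the fictitious system can be chosen \cite{vL99,MB01}. Given any $T>0$ and any positive regular density $\rho$ on $[0,T]$, we construct a smooth potential and a fermionic initial state whose non-interacting evolution has \textbf{exactly the density $\rho$ on all of $[0,T]$}. Thus, among positive regular densities, there is no obstruction to non-interacting $v$-representability at all. As in the ground state theory \cite{Lie83,CCR85}, we allow fractional occupation numbers in order to obtain such a general statement.

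We do not solve a nonlinear equation and do not use the force-balance equation. Instead we fix the potential first, and then regard the constraint as a \textbf{linear equation for the initial density matrix}. The difficulty is that the solution must be a non-negative operator. To achieve this, we let the potential carry most of the mass along prescribed trajectories, and we remove the remaining error with a dilute gas of fast particles.

The result has three limitations. The initial state is not a Slater determinant. It depends on the whole trajectory $\rho$, so that we obtain a representability theorem and not a predictive scheme. Finally, the exact statement needs a generic torus; on the cubic one we only prove uniform approximation.

\medskip
\noindent\textbf{The paper is organized as follows.} Section~\ref{sec:results} contains the main results and Section~\ref{sec:tddft} their consequence for interacting electrons. The proof occupies Sections~\ref{sec:norms}--\ref{sec:final}. Appendix~\ref{app} lists the parameters in the order in which they are chosen.

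\section{Main results}\label{sec:results}

Let $\Lambda$ be a flat torus of dimension $D\in\{2,3\}$ and of volume one. We denote by $\Lambda^*$ the lattice of its wave vectors and by $e_p(x)=e^{ip\cdot x}$, $p\in\Lambda^*$, the plane waves.

\begin{assumption}[Generic torus]\label{ass}
There are $c,\tau>0$ such that $|l\cdot m|\geq c\,(|l||m|)^{-\tau}$ for all non-zero $l,m\in\Lambda^*$.
\end{assumption}

This holds for almost every torus. Indeed, if $G$ is the Gram matrix of a basis of $\Lambda^*$, then $l\cdot m=\sum_{i\leq j}n_{ij}G_{ij}$ with integers $n_{ij}=O(|l||m|)$ that do not all vanish, and the Borel--Cantelli lemma applies. Throughout the paper we set $a:=5+2\tau$.

Non-interacting fermions are described by their one-particle density matrix, an operator $\gamma$ on $L^2(\Lambda)$ with $0\leq\gamma\leq1$ and $\Tr\gamma=N$. Every such operator comes from a mixed state of $N$ fermions \cite{Col63}. If the initial state is $\gamma=\sum_jn_j\kb{\varphi_j}{\varphi_j}$, then its density in the potential $V$ is
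\begin{equation}\label{eq:density}
\rho_\gamma(t,x)=\sum_jn_j|\varphi_j(t,x)|^2,\qquad i\partial_t\varphi_j(t)=(-\Delta+V(t))\varphi_j(t),\quad\varphi_j(0)=\varphi_j .
\end{equation}
We use this notation for any self-adjoint trace-class $\gamma$. For a fixed $V$, the map $\gamma\mapsto\rho_\gamma$ is linear.

\subsection{Exact and approximate representability}

\begin{theorem}[$v$-representability on any time interval]\label{thm:main}
Let $\Lambda$ satisfy Assumption~\ref{ass}. Let $N\geq1$ and $s\geq0$ be integers and let $T>0$. Consider a density
\[
\rho\in H^{s+1}\big([0,T];H^{as+2}(\Lambda)\big)
\]
such that $\rho(t,x)>0$ and $\int_\Lambda\rho(t)\rd x=N$ for all $t$ and $x$. Then there exist
\begin{itemize}
\item a real potential $V\in C^\infty([0,T]\times\Lambda)$, which is a trigonometric polynomial in $x$,
\item an operator $0\leq\gamma_0\leq1$ with $\Tr\gamma_0=N$ and $\Tr\big((1-\Delta)^{s/2}\gamma_0\big)<\infty$,
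\end{itemize}
such that
\[
\boxed{\rho_{\gamma_0}(t)=\rho(t)\quad\text{for all }0\leq t\leq T.}
\]
\end{theorem}

\begin{theorem}[Approximation on every torus]\label{thm:approx}
Let $\Lambda$ be any flat torus of dimension $2$ or $3$, for instance the cubic one. Every positive continuous density of mass $N$ on $[0,T]\times\Lambda$ is a uniform limit of densities $\rho_{\gamma_0}$, with smooth real potentials and finite-rank operators $0\leq\gamma_0\leq1$ of trace $N$.
\end{theorem}

\begin{remark}[Regularity]
For $s\geq2$ the initial state has finite kinetic energy. If $\rho$ is smooth, we may take $s$ as large as we like. For $s=0$ we only need $\rho\in H^1([0,T];H^2)$, which allows for cusps. The potential is then still smooth, but we do not claim that the kinetic energy is finite.
\end{remark}

\begin{remark}[Comparison with the literature]
The theorems of \cite{LLO26a,LLO26c} apply to any compatible regular initial state and give a unique potential, for a short time. Theorem~\ref{thm.main.placeholder} trades the choice of the initial state for an arbitrary time interval. The pair $(V,\gamma_0)$ is then far from unique. The potentials that we construct are large and oscillate quickly.
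\end{remark}

\begin{remark}[The role of the torus]
On the unit cube and for $V=0$, every density \eqref{eq:density} is periodic in time, with period $1/(2\pi)$. Fast particles hardly feel the potential, so they cannot produce an arbitrary correction on a long interval. Assumption~\ref{ass} rules out these revivals. We do not know whether Theorem~\ref{thm:main} holds on the cube, or with Slater determinants.
\end{remark}

\subsection{Ideas of proof}

The potential is a finite sum of travelling waves
\begin{equation}\label{eq:V}
V(t,x)=\sum_{\pi\in\Pi}2\Re\big(\Omega_\pi(t)\,e^{i(q_\pi\cdot x-\omega_\pi t)}\big),
\end{equation}
which we call \emph{pumps}. The amplitudes $\Omega_\pi$ are fixed first, and the wave vectors $q_\pi$ are then taken of size $P\gg1$.

Most of the mass is put in many narrow wave packets. Each plane wave in each packet is coupled by its own pump to a very high momentum. This shifts its energy by an amount that we can prescribe at every time, and so we can move each packet along any path. Their total density approximates $\rho$ minus a small constant.

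The remaining mass is used for corrections. A superposition of $e_p$ and $e_{p+l}$ produces the density wave $e^{i(l\cdot x-\nu t)}$ with $\nu=|p+l|^2-|p|^2$. On a generic torus these frequencies are dense. If $l$ is parallel to none of the $q_\pi$, we can in addition choose $p$ so that $V$ has almost no effect. The wave then costs a mass equal to its amplitude.

If $l$ is parallel to some $q_\pi$, the pump cannot be avoided. We show that the wave can still be produced, but we have no useful bound on the cost in terms of $\Omega_\pi$. The key point is to arrange that \textbf{each pump only couples equally populated levels}. The error of the first step then vanishes in these directions as $P\to\infty$, while the cost stays bounded. An iteration removes the error exactly.

Several ingredients are borrowed. Resonant driving and averaging are standard in quantum control, see for instance \cite{CMSB09}. The families of two-level systems in Section~\ref{sec:twolevel} are those of ensemble control \cite{BCR10}, and Lemma~\ref{lem:central} is related to the completeness of the squared Zakharov--Shabat eigenfunctions \cite{Kau76}. Representing a density by a superposition of trajectories is in the spirit of Brenier \cite{Bre89}, and adding non-negative oscillating corrections is in the spirit of Nash \cite{Nas54}.

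\section{Application to time-dependent density functional theory}\label{sec:tddft}

Consider $N$ electrons with spin on $\Lambda$, with the Hamiltonian
\[
\sum_{j=1}^N\big(-\Delta_{x_j}+V_{\rm ext}(t,x_j)\big)+\sum_{j<k}V_{ee}(x_j-x_k).
\]
Here $V_{ee}\in L^2(\Lambda)$ is real and even, for instance the periodic Coulomb potential. Let $\rho^{\rm S}$ be the spin-summed density of a solution $\Psi$ of the corresponding Schr\"odinger equation.

\begin{corollary}[Exact non-interacting representation]\label{cor}
Let $\Lambda$ satisfy Assumption~\ref{ass}. Assume that $\rho^{\rm S}$ is positive on $[0,T]\times\Lambda$ and has the regularity required in Theorem~\ref{thm:main}. Then there is a smooth local potential in which $N$ non-interacting electrons have the density $\rho^{\rm S}$ on all of $[0,T]$. If $N$ is even, their state can be chosen to be a pure spin singlet.
\end{corollary}

\begin{proof}
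Only the last claim needs a proof. Write $\gamma_0=\sum_jn_j\kb{\varphi_j}{\varphi_j}$ with orthonormal $\varphi_j$, and split $[0,N/2)$ into consecutive half-open intervals of lengths $n_j/2\leq1$. For $\theta$ uniformly distributed in $[0,1)$, let $\mathcal J(\theta)$ be the set of indices whose interval contains one of the points $\theta,\theta+1,\dots,\theta+N/2-1$. This set has $N/2$ elements, and contains $j$ with probability $n_j/2$. Let $p_{\mathcal J}$ be its law and put
\[
\Psi_0=\sum_{\mathcal J}\sqrt{p_{\mathcal J}}\bigwedge_{j\in\mathcal J}\big(\varphi_j^\uparrow\wedge\varphi_j^\downarrow\big),
\]
with normalized determinants. Each term is a singlet. Two different terms differ in at least two spin-orbitals, so they give no cross term in the one-particle density matrix. Summed over spin, the latter is therefore $\gamma_0$.
\end{proof}

\begin{remark}[Regularity of interacting densities]
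Suppose that $V_{\rm ext}\in C^\infty([0,T];L^2)$ is constant near $t=0$ and that the system starts in an eigenstate. Differentiating the equation in time gives $\Psi\in C^\infty([0,T];H^2)$, hence $\rho^{\rm S}\in C^\infty([0,T];H^2)$. The corollary then applies with $s=0$, and this covers fixed point nuclei. If $V_{\rm ext}$ is also smooth in space, then commuting with the total momentum as in \cite[Sec.~4]{LLO26a} gives $\rho^{\rm S}\in C^0([0,T];H^k)$ for every $k$. By interpolation $\rho^{\rm S}$ is smooth, and every $s$ is allowed.
\end{remark}

\section{Norms and the rotating wave approximation}\label{sec:norms}

From now on $I=[0,T]$, and $T$, $s$ and $\Lambda$ are fixed.

\subsection{Properties of norms}
Let $E_{l,\nu}(t,x)=e^{i(l\cdot x-\nu t)}$. For a parameter $R\geq1$, which will be chosen last, set
\[
\sigma(l,\nu)=R+|l|^a+|\nu|,\qquad w(l,\nu)=\big(\sigma(l,\nu)/R\big)^s\geq1 .
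\]
For a function $f$ on $I\times\Lambda$ with zero spatial mean, define
\begin{equation}\label{eq:norm}
\norm f_w=\inf\Big\{\sum_n|z_n|\,w(l_n,\nu_n)\ :\ f=\sum_nz_nE_{l_n,\nu_n},\ l_n\in\Lambda^*\setminus\{0\},\ \nu_n\in\R\Big\}.
\end{equation}
This norm dominates the supremum norm and is countably subadditive.

For a smooth function $g$ on $I$, let $\norm g_A$ be the infimum of $\sum|g_n|$ over all expansions $g=\sum g_ne^{-i\nu_nt}$ with $\sum|g_n|(1+|\nu_n|)^s<\infty$. This norm is submultiplicative, and invariant under multiplication by $e^{i\nu t}$. By dominated convergence,
\begin{equation}\label{eq:Rlimit}
\limsup_{R\to\infty}\norm{gE_{l,\nu}}_w\leq\norm g_A .
\end{equation}

\begin{lemma}[Envelopes]\label{lem:env}
\emph{(i)} For $l\neq0$ we have $\norm{gE_{l,\nu}}_w\leq C\norm g_{H^{s+1}(I)}\,w(l,\nu)$.

\emph{(ii)} Let $\lambda\geq1$ and $0<m_0\leq m_1$. If $|g|\leq m_0$ and $|g^{(k)}|\leq m_1\lambda^{k-1}$ for $1\leq k\leq s+1$, then $g=\sum g_ne^{-i\nu_nt}$ with
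\[
\sum_n|g_n|\big(1+|\nu_n|/\lambda\big)^s\leq C\big(\sqrt{m_0m_1}+m_1\lambda^{-1/2}\big).
\]
In particular, $\norm g_A\leq C\norm g_{L^\infty}^{1/2}\norm g_{C^1}^{1/2}$ for smooth $g$.
\end{lemma}

\begin{proof}
Extend $g$ to a $3T$-periodic function by higher-order reflection and a cut-off. The extension is bounded on $H^k$ for $0\leq k\leq s+1$. Let $g_n$ be its Fourier coefficients and $\nu_n=2\pi n/(3T)$. Then (i) follows from the Cauchy--Schwarz inequality and $w(l,\nu+\nu_n)\leq w(l,\nu)(1+|\nu_n|)^s$.

In (ii) we have $\sum|g_n|^2\leq Cm_0^2$ and $\sum|g_n|^2\nu_n^{2k}\leq Cm_1^2\lambda^{2k-2}$. Using $k=1$ and splitting the sum at $|\nu_n|=m_1/m_0$ gives $\sum|g_n|\leq C\sqrt{m_0m_1}$. Using $k=s+1$ gives $\sum_{|\nu_n|>\lambda}|g_n||\nu_n/\lambda|^s\leq Cm_1\lambda^{-1/2}$. For the last claim let $\lambda\to\infty$.
\end{proof}

Let $\rho$ be as in Theorem~\ref{thm:main}. Its spatial Fourier coefficients satisfy $\sum_l|l|^{as}\norm{\hat\rho_l}_{H^{s+1}(I)}<\infty$, since $D\leq3$. Hence (i), with $R=1$, shows that
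\begin{equation}\label{eq:rhoexp}
\rho=N+\sum_nz_nE_{l_n,\nu_n},\qquad l_n\neq0,\qquad\sum_n|z_n|\big(1+|l_n|^a+|\nu_n|\big)^s<\infty .
\end{equation}

\subsection{Pumps and bonds}
The potential will always have the form \eqref{eq:V}, with $\Pi$ finite and $\Omega_\pi\in C^\infty(\R)$. The vectors $q_\pi\in\Lambda^*$ will be pairwise non-collinear and \emph{primitive}, that is, $\R q_\pi\cap\Lambda^*=\mathbb Zq_\pi$. We call $l\in\Lambda^*\setminus\{0\}$ \emph{special} if it is a multiple of some $q_\pi$, and \emph{ordinary} otherwise. We set $Q=\max|q_\pi|$ and assume that $Q\geq1$ and $R\geq Q^a+\max|\omega_\pi|$.

Constants $C$ may depend on the family $(\Omega_\pi)$, but not on $q_\pi$, $\omega_\pi$ or $R$. Constants $C_P$ may also depend on $q_\pi$ and $\omega_\pi$, but not on $R$.

Write a solution as $\varphi(t)=\sum_k\alpha_k(t)e^{-i|k|^2t}e_k$. The Schr\"odinger equation becomes
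\begin{equation}\label{eq:alpha}
i\alpha_k'=\sum_{\pi\in\Pi}\Big(\Omega_\pi e^{i\delta_\pi(k-q_\pi)t}\alpha_{k-q_\pi}+\overline{\Omega_\pi}\,e^{-i\delta_\pi(k)t}\alpha_{k+q_\pi}\Big),
\end{equation}
where
\[
\delta_\pi(k)=|k+q_\pi|^2-|k|^2-\omega_\pi .
\]
We call the points of $\Lambda^*$ \emph{levels}, the pair $\{k,k+q_\pi\}$ a \emph{bond}, and $\delta_\pi(k)$ the \emph{detuning} of this bond.

Let $S\subset\Lambda^*$ be finite, and let $\cB$ be a set of bonds with both ends in $S$. Keeping only these bonds in \eqref{eq:alpha} defines a unitary \emph{truncated dynamics} on $\C^S=\operatorname{span}\{e_p:p\in S\}$. We write $\rho^\cB_\gamma$ for the corresponding density.

\begin{lemma}[Rotating wave approximation]\label{lem:rwa}
Assume that every bond that touches $S$ and is not in $\cB$ has a detuning of modulus at least $\Theta\geq1$. Set
\[
\lambda=R+\max_{p,p'\in S}\Big(|p-p'|^a+Q|p|+\big||p|^2-|p'|^2\big|\Big).
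\]
Then, for any Hermitian $\gamma$ on $\C^S$,
\[
\norm{\rho_\gamma-\rho_\gamma^\cB}_w\leq C\norm\gamma\,(\lambda/R)^s\big(\Theta^{-1/2}+R^{-1/2}\big),
\]
where $C$ depends on $S$ only through its cardinality.
\end{lemma}

\begin{proof}
Let $n(k)$ be the least number of bonds needed to join $k$ to $S$. Write \eqref{eq:alpha} as $i\alpha'=W(t)\alpha$. For the norm $\sup_ke^{n(k)}|\alpha_k|$, the operator $W(t)$ is bounded by $C$, and so is its truncation $W^\cB(t)$.

Let $\alpha$ and $\alpha^\cB$ be the full and the truncated solution with the same normalized initial value in $\C^S$. By Gr\"onwall's lemma they are bounded in this norm, and so are their first derivatives. The bonds at $k$ have detunings $O(\lambda(1+n(k)))$. Differentiating the equation therefore gives, for both solutions,
\[
|\alpha_k^{(j)}|\leq Ce^{-n(k)}\big(\lambda(1+n(k))\big)^{j-1},\qquad1\leq j\leq s+1 .
\]

The difference $u=\alpha-\alpha^\cB$ solves $iu'=Wu+(W-W^\cB)\alpha^\cB$. The source is a sum of at most $C$ terms, each equal to $e^{\pm i\delta t}$, with $|\delta|\geq\Theta$, times a function that is bounded in $C^1$. Integrating by parts, $u_1=-i\int_0^t(W-W^\cB)\alpha^\cB$ is $O(\Theta^{-1})$. Since $i(u-u_1)'=W(u-u_1)+Wu_1$, we get $|u_k|\leq Ce^{-n(k)}/\Theta$.

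After diagonalizing $\gamma$, it suffices to estimate
\[
\sum_{k\neq k'}\big(\alpha_k\overline{\alpha_{k'}}-\alpha^\cB_k\overline{\alpha^\cB_{k'}}\big)\,E_{k-k',\,|k|^2-|k'|^2}.
\]
(The terms $k=k'$ add up to zero, by conservation of the norm.) Put $n=n(k)+n(k')$. The envelope satisfies Lemma~\ref{lem:env}(ii) with $m_0=Ce^{-n}/\Theta$, $m_1=Ce^{-n}$, and $\lambda(1+n)$ in place of $\lambda$. Moreover $\sigma(k-k',|k|^2-|k'|^2)\leq C\lambda(1+n)^a$. Each term thus has norm at most
\[
Ce^{-n}(1+n)^{as}(\lambda/R)^s\big(\Theta^{-1/2}+\lambda^{-1/2}\big).
\]
The number of pairs $(k,k')$ with a given $n$ grows polynomially in $n$, so we can sum.
\end{proof}

\section{Transport of wave packets}\label{sec:transport}

This section does not use Assumption~\ref{ass}.

\begin{proposition}[Transport]\label{prop:transport}
Let $\tilde\rho>0$ be smooth on $I\times\Lambda$, a trigonometric polynomial in $x$, and of constant mass $\tilde N$. Let $\eta>0$. There exist a finite family $(\Omega_\pi)$, a constant $c_1\geq1$ and an unbounded set of integers $P$ with the following property. For each such $P$, there are wave vectors with $P/c_1\leq|q_\pi|\leq c_1P$, frequencies $\omega_\pi$, and an operator $\gamma_{\rm tr}\geq0$ living on finitely many levels, such that
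\[
\norm{\gamma_{\rm tr}}\leq\eta,\qquad\tilde N\leq\Tr\gamma_{\rm tr}\leq\tilde N+\eta,
\]
and
\begin{equation}\label{eq:transport}
\rho_{\gamma_{\rm tr}}=\tilde\rho+(\Tr\gamma_{\rm tr}-\tilde N)+f_1+f_2 .
\end{equation}
Here $f_1=\sum_ng_n(t)E_{l_n,\nu_n}$ is a finite sum with \emph{ordinary} $l_n$ and $\sum_n\norm{g_n}_A<\eta$, whereas
\[
\limsup_{R\to\infty}\norm{f_2}_w\leq CP^{-1/2}.
\]
The same holds for $(\kappa\Omega_\pi)$ when $\kappa$ lies in a neighborhood of $1$ that does not depend on $P$.
\end{proposition}

\begin{proof}
\emph{Step 1: Wave packets.} Fix a basis $\mathsf b_1,\dots,\mathsf b_D$ of $\Lambda^*$. Let $b_1,\dots,b_M$ be the points whose coordinates lie in $\{0,\dots,L-1\}$, and let $F=M^{-1}|\sum_me_{b_m}|^2$ be the Fej\'er kernel. Let $\Phi_t$ be the flow of the smooth vector field $-\tilde\rho^{-1}\nabla\Delta^{-1}\partial_t\tilde\rho$. It carries $\tilde\rho(0)$ to $\tilde\rho(t)$. Choose points $y_1,y_2,\dots$ that are equidistributed with respect to $\tilde\rho(0)/\tilde N$, and put
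\[
\rho_1(t,x)=\frac{\tilde N}J\sum_{j=1}^JF\big(x-\Phi_t(y_j)\big).
\]
As $J\to\infty$, each of the finitely many Fourier coefficients of $\rho_1$ converges in $C^1(I)$ to that of $F*\tilde\rho$. As $L\to\infty$ we have $\hat F(l)\to1$ for every $l$. We can therefore fix $L$, and then $J\geq\tilde N/\eta$, so that
\begin{equation}\label{eq:blobs}
\rho_1-\tilde\rho=\sum_{l\neq0}g_l(t)e^{il\cdot x},\qquad\sum_l\norm{g_l}_A<\eta/2 ,
\end{equation}
where the sum is finite.

Packet number $j$ will occupy the levels $k_{jm}=b_m+jL\mathsf b_1$, $1\leq m\leq M$. All these levels are distinct. We would like its wavefunction to be
\[
\varphi_j(t)=M^{-1/2}\sum_me^{-ib_m\cdot\Phi_t(y_j)}e_{k_{jm}},
\]
whose density is $F(x-\Phi_t(y_j))$. In the variables of \eqref{eq:alpha}, this means that $\alpha_{k_{jm}}(t)=e^{i\vartheta_{jm}(t)}\alpha_{k_{jm}}(0)$, with the smooth phases
\[
\vartheta_{jm}(t)=|k_{jm}|^2t-b_m\cdot\big(\Phi_t(y_j)-y_j\big).
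\]

\smallskip
\emph{Step 2: Wave vectors.} Let $v_j=\mathsf b_2-jL\mathsf b_1$, which is primitive. Choose $d_1,\dots,d_M\in\Lambda^*$ such that:
\begin{itemize}
\item $d_m$ is not orthogonal to any $d_{m'}$, to $d_m-d_{m'}$ for $m'\neq m$, or to any non-zero difference of two levels $k_{jm'}$, $k_{j'm''}$;
\item $d_m$ is not collinear with $\mathsf b_1$, with any $v_j$, with $d_{m'}$ for $m'\neq m$, or with $d_{m'}-d_{m''}$ for $m'\neq m''$.
\end{itemize}
This is possible because each condition only excludes a proper algebraic subset. Define the \emph{hubs} $h_m$ and the pumps $\pi=(j,m)$ by
\begin{gather*}
h_m=b_m+\mathsf b_2+Pd_m,\\
q_{jm}=h_m-k_{jm}=Pd_m+v_j,\qquad\omega_{jm}=|h_m|^2-|k_{jm}|^2 .
\end{gather*}
We take for $P$ the large multiples of all the non-zero $2\times2$ minors of the pairs $(d_m,v_j)$, written in the basis $(\mathsf b_i)$. A prime that divides $q_{jm}$ divides these minors, hence $P$, hence $v_j$. So $q_{jm}$ is primitive. For large $P$ the $q_{jm}$ are pairwise non-collinear, because $d_m\wedge d_{m'}\neq0$ for $m\neq m'$ and $d_m\wedge\mathsf b_1\neq0$.

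Let $S$ consist of all the $k_{jm}$ and $h_m$, and let $\cB$ consist of the bonds $\{k_{jm},h_m\}$, whose detuning is zero. We call $\{h_m,k_{1m},\dots,k_{Jm}\}$ the $m$th \emph{star}. For large $P$ the following two facts hold.

(a) \emph{Every other bond touching $S$ has a detuning of modulus at least $cP$.} For the pump $(j,m)$, such a detuning equals $2q_{jm}\cdot(p-k_{jm})$ with $p\in S\setminus\{k_{jm}\}$, or $2q_{jm}\cdot(p-h_m)$ with $p\in S\setminus\{h_m\}$. These are polynomials in $P$ of degree one or two, by the first condition on the $d_m$.

(b) \emph{The difference of two levels in different stars is ordinary.} The differences of the $k_{jm}$ are bounded, whereas special vectors have length at least $P/c_1$. The vector $h_m-h_{m'}=P(d_m-d_{m'})+O(1)$ is collinear with no pump. Finally, suppose that
\[
h_m-k_{jm'}=q_{jm}+b_m-b_{m'}=nq_{j'm''}.
\]
For large $P$ this forces $m''=m$ and $n=1$. Then $b_m-b_{m'}\in L\mathbb Z\,\mathsf b_1$, and so $m=m'$.

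\smallskip
\emph{Step 3: Amplitudes.} The truncated dynamics acts on each star separately and does not depend on $P$. Fix $m$ and drop this index. Label the hub by $0$ and the other levels by $1,\dots,J$. The generator is then $\sum_j\Omega_j\kb0j+\overline{\Omega_j}\kb j0$. Take $A_0>0$ with $A_0^2>\max|\vartheta_j'|$, put $A_j=(A_0^2+\vartheta_j')^{1/2}$, and for $\beta\geq1$ define
\[
\Omega_j(t)=\sqrt{j\beta}\,\big(A_j(t)e^{ij\beta t}+A_0e^{-ij\beta t}\big).
\]
We extend it smoothly to $\R$. The generator is $\sqrt\beta\,H(t,\beta t)$, where
\[
H(t,\theta)=\sum_{0<|n|\leq J}H_n(t)e^{in\theta},\qquad H_j=H_{-j}^*=\sqrt j\,\big(A_j\kb0j+A_0\kb j0\big).
\]
Let $Z=-\sum_nn^{-1}H_ne^{in\theta}$, so that $i\partial_\theta Z=H$. Write the propagator as $U=(1+\beta^{-1/2}Z(t,\beta t))\tilde U$. Then
\[
i\tilde U'=\big((HZ)(t,\beta t)+O(\beta^{-1/2})\big)\tilde U,\qquad\tilde U(0)=1+O(\beta^{-1/2}).
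\]
The average of $HZ$ over $\theta$ is
\[
-\sum_{j=1}^J\frac{[H_j^*,H_j]}j=-\sum_{j=1}^J\vartheta_j'\,\big(\kb jj-\kb00\big).
\]
Thus $\tilde U$ is bounded in $C^1(I)$. Integrating the oscillating terms by parts, we see that as $\beta\to\infty$ it converges uniformly to the diagonal matrix $U_\infty$ with entries $e^{-i\sum_j\vartheta_j},e^{i\vartheta_1},\dots,e^{i\vartheta_J}$. By Lemma~\ref{lem:env}(ii), the convergence holds for $\norm\cdot_A$. The entries of $Z(t,\beta t)$ are bounded in this norm, uniformly in $\beta$. Therefore $U\to U_\infty$ for $\norm\cdot_A$.

\smallskip
\emph{Step 4: The state.} Define
\[
\gamma_{\rm tr}=\frac{\tilde N}J\sum_{j=1}^J\kb{\varphi_j(0)}{\varphi_j(0)}+\frac{\tilde N}{JM}\sum_{m=1}^M\kb{e_{h_m}}{e_{h_m}} .
\]
Its norm is $\tilde N/J$ and its trace is $\tilde N+\tilde N/J$. Let $U$ and $U_\infty$ now denote the direct sums over all the stars. With $U_\infty$ in place of $U$, the density would be exactly $\rho_1+\tilde N/J$. Hence
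\[
\rho^\cB_{\gamma_{\rm tr}}-\rho_1-\frac{\tilde N}J=\sum_{k,k'\in S}\big(U\gamma_{\rm tr}U^*-U_\infty\gamma_{\rm tr}U_\infty^*\big)_{kk'}\,E_{k-k',\,|k|^2-|k'|^2}.
\]
The diagonal block of $\gamma_{\rm tr}$ on each star is $\tilde N/(JM)$ times the identity, and both $U$ and $U_\infty$ preserve this block. So the terms with $k$ and $k'$ in the same star \emph{vanish identically}. The other terms have ordinary wave vectors, by (b). Their envelopes do not depend on $P$, and by Step~3 we can fix $\beta$ so that their norms $\norm\cdot_A$ add up to less than $\eta/2$. This inequality persists for $\kappa\Omega_\pi$ with $\kappa$ near $1$.

Together with the terms in \eqref{eq:blobs}, which are ordinary for large $P$, these terms form $f_1$. Finally we set $f_2=\rho_{\gamma_{\rm tr}}-\rho^\cB_{\gamma_{\rm tr}}$ and use Lemma~\ref{lem:rwa} with $\Theta=cP$, noting that $\lambda/R\to1$ as $R\to\infty$.
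\end{proof}

\section{Families of two-level systems}\label{sec:twolevel}

To produce a wave in a special direction, we will use particles that are resonant with the corresponding pump. We need two completeness results for two-level systems with a variable detuning. In this section $\Omega\in C^\infty(\R)$ is fixed, and the two components are labelled by $0$ and $1$.

\begin{lemma}[Interference with a third level]\label{lem:spectator}
Let $\mathsf M$ be a real diagonal matrix whose two entries have the same sign and modulus in $[1/2,2]$. Let $|\delta_0|\leq\delta_*$, and let $Y_\xi$ solve
\[
iY_\xi'=\left(\xi\mathsf M+\begin{pmatrix}0&\overline\Omega e^{-i\delta_0t}\\ \Omega e^{i\delta_0t}&0\end{pmatrix}\right)Y_\xi,\qquad Y_\xi(0)=1 .
\]
For any $u\in\C^2$ with $|u|\leq1$, there is a function $v:\R\to\C^2$ such that
\[
\int_\R Y_\xi(t)v(\xi)\rd\xi=u\quad\text{for all }t\in I,\qquad|v(\xi)|\leq C_k(1+|\xi|)^{-k}\quad\text{for all }k .
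\]
The constants $C_k$ depend only on $\Omega$, $\delta_*$ and $T$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(\R)$ equal to $1$ on $I$, and set
\[
v(\xi)=\frac1{2\pi}\int_\R Y_\xi(t')^*\,|\mathsf M|u\,\zeta(t')\rd t' .
\]
For large $|\xi|$ the generator $\mathsf H$ has an inverse of size $O(1/|\xi|)$, and $Y_\xi^*=-i(Y_\xi^*)'\,\mathsf H^{-1}$. Repeated integration by parts gives the decay of $v$.

Now expand $Y_\xi(t)Y_\xi(t')^*$ in its Dyson series with respect to $\Omega$. For $t,t'$ in a bounded set, this gives
\[
Y_\xi(t)Y_\xi(t')^*=e^{-i\xi\mathsf M(t-t')}+\int_\R e^{-i\xi\theta}\rd\mathfrak m_{t,t'}(\theta),
\]
with a matrix-valued measure of total variation at most $C|t-t'|$. In each term of the series, $\theta$ equals $t-t'$ times a convex combination of the two entries of $\mathsf M$. These have the same sign, so the measure is supported in $|\theta|\geq|t-t'|/2$.

Insert a factor $\chi(\xi/\Xi)$ in the integral over $\xi$, where $\chi$ is a Schwartz function with $\chi(0)=1$ and $\hat\chi$ supported in $[-1,1]$. As $\Xi\to\infty$, the contribution of $e^{-i\xi\mathsf M(t-t')}$ tends to $\zeta(t)u$, by Fourier inversion. The contribution of the measure is at most
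\[
C\int_{|t-t'|\leq2/\Xi}\Xi\,|t-t'|\rd t'=O(\Xi^{-1}).\qedhere
\]
\end{proof}

\begin{lemma}[Coherence between the two levels]\label{lem:central}
Let $Y_\delta$ solve
\[
iY_\delta'=\begin{pmatrix}0&\kappa\overline\Omega\\ \kappa\Omega&\delta\end{pmatrix}Y_\delta,\qquad Y_\delta(0)=1 .
\]
For all real $\kappa$ outside a discrete set, the following holds. Every $g\in H^{s+1}(I;\C)$ can be written as
\[
g(t)=\lim_{\Xi\to\infty}\int_{-\Xi}^{\Xi}\big(Y_\delta(t)\gamma(\delta)Y_\delta(t)^*\big)_{10}\rd\delta ,
\]
with traceless Hermitian matrices satisfying $\int\norm{\gamma(\delta)}\rd\delta\leq C\norm g_{H^{s+1}}$. The limit holds in $H^{s+1}(I)$, uniformly for $g$ in compact sets.
\end{lemma}

\begin{proof}
Fix a bounded extension operator from $H^{s+1}(I)$ to $H^{s+1}(\R)$. For $\tilde g\in H^{s+1}(I)$, write its extension as $\int\zeta(\delta)e^{-i\delta t}\rd\delta$, and take $\gamma(\delta)=\zeta(\delta)\kb10+\overline{\zeta(\delta)}\kb01$.

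We have $Y_\delta=\operatorname{diag}(1,e^{-i\delta t})U_\delta$, where the generator of $U_\delta$ has the off-diagonal entries $\kappa\overline\Omega e^{-i\delta t}$ and $\kappa\Omega e^{i\delta t}$. An integration by parts in the innermost integral of the Dyson series gives $U_\delta-1=O((1+|\delta|)^{-1})$. The equation then gives $U_\delta^{(k)}=O((1+|\delta|)^{k-1})$. It follows that
\[
\big(Y_\delta\gamma(\delta)Y_\delta^*\big)_{10}=\zeta(\delta)e^{-i\delta t}+r_\delta(t),\qquad\norm{r_\delta}_{H^{s+1}(I)}\leq C|\zeta(\delta)|(1+|\delta|)^s .
\]
The integral in the statement thus converges to $\tilde g+\cK_\kappa\tilde g$, where $\cK_\kappa\tilde g=\int r_\delta\rd\delta$.

The real-linear operator $\cK_\kappa$ is compact on $H^{s+1}(I)$. Indeed, the part $|\delta|\leq\Xi$ is bounded into $H^{s+2}(I)$, and the part $|\delta|>\Xi$ has norm $O(\Xi^{-1/2})$ by the Cauchy--Schwarz inequality. The same bounds hold for each power of $\kappa$ in the Dyson series, with factorially decaying constants. After complexification, $\cK_\kappa$ is therefore an entire family of compact operators, with $\cK_0=0$. By the analytic Fredholm theorem \cite[Thm.~VI.14]{RS80}, $1+\cK_\kappa$ is invertible outside a discrete set of $\kappa$. We take $\tilde g=(1+\cK_\kappa)^{-1}g$. The truncations are uniformly bounded operators that converge strongly, hence uniformly on compact sets.
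\end{proof}

\section{The linear problem}\label{sec:linear}

Given $K\geq1$, set $K_l=K$ if $l$ is special and $K_l=1$ if $l$ is ordinary. Define $\nnorm f$ as in \eqref{eq:norm}, with the weight $K_lw(l,\nu)$ in place of $w(l,\nu)$. Then $\nnorm f\leq K\norm f_w$.

\begin{proposition}[Exact corrections]\label{prop:linear}
Let $\Lambda$ satisfy Assumption~\ref{ass} and fix $c_1\geq1$. Fix amplitudes $(\Omega_\pi)$ for each of which Lemma~\ref{lem:central} holds with $\kappa=1$. Then there is a $K\geq1$ with the following property. Let $P/c_1\leq|q_\pi|\leq c_1P$ with $P$ large enough, and let $R$ be large enough depending on the $q_\pi$ and $\omega_\pi$. Then, for every real $f$ with $\nnorm f<\infty$, there is an operator $\Gamma\geq0$ such that
\[
\rho_\Gamma=\Tr\Gamma+f\ \text{ on }I\times\Lambda,\qquad\Tr\Gamma\leq3\nnorm f,\qquad\Tr\big((1-\Delta)^{s/2}\Gamma\big)<\infty .
\]
\end{proposition}

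It is essential that $K$ does not depend on $P$. In this section the constants $C$ may depend on $c_1$.

\subsection{Choice of the momenta}
The next lemma is the only place where we use Assumption~\ref{ass}.

\begin{lemma}[Non-resonant momenta]\label{lem:momenta}
Fix $0<\eps<1$ and the vectors $q_\pi$. If $R$ is large enough, then for all $l\in\Lambda^*\setminus\{0\}$ and $y\in\R$ there is a $p\in\Lambda^*$ with
\[
|2l\cdot p-y|\leq\eps,\qquad Q|p|\leq Q\frac{|y|}{|l|}+R+|l|^a,
\]
and such that $|q_\pi\cdot p|\geq R^{1/4}|l|$ for every $q_\pi$ that is not collinear with $l$.
\end{lemma}

\begin{proof}
Here the constants may depend on $\eps$ and on the $q_\pi$. Since $D\geq2$, the pigeonhole principle gives an $m\in\Lambda^*\setminus\{0\}$ with $|2l\cdot m|\leq\eps$ and $|m|\leq C|l|$. Assumption~\ref{ass} gives $|l\cdot m|\geq c|l|^{-2\tau}$.

Let $p_0\in\R^D$ satisfy $2l\cdot p_0=y$. Round it to a point of $\Lambda^*$ and add a suitable multiple of $m$, with a coefficient $O(|l|^{1+2\tau})$. This yields a $p\in\Lambda^*$ with $|2l\cdot p-y|\leq\eps$ and $|p-p_0|\leq C|l|^{2+2\tau}$.

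It remains to choose $p_0$. If $q_\pi$ is not collinear with $l$, its projection on $l^\perp$ has length $|q_\pi\wedge l|/|l|\geq c/|l|$. There are finitely many $q_\pi$, so some unit vector $u\in l^\perp$ satisfies $|q_\pi\cdot u|\geq c/|l|$ for all of them. Take $p_0=yl/(2|l|^2)+\theta u$, and let $\Xi=R^{1/4}|l|+C|l|^{2+2\tau}$ with a large $C$. Each condition $|q_\pi\cdot p_0|\geq\Xi$ excludes an interval of $\theta$ of length at most $C\Xi|l|$. All of them thus hold for some $|\theta|\leq C\Xi|l|$. Then $|q_\pi\cdot p|\geq R^{1/4}|l|$, and
\[
|p|\leq\frac{|y|}{2|l|}+C\big(R^{1/2}+|l|^4+|l|^{3+2\tau}\big).
\]
Since $a>\max(4,3+2\tau)$, the claim follows for large $R$.
\end{proof}

Let $p$ be given by the lemma, and let $k$ be a level with $|k-p|\leq2|l|$. If $q_\pi$ is not collinear with $l$, then for large $R$ the two bonds of $\pi$ at $k$ satisfy
\begin{equation}\label{eq:transverse}
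|\delta_\pi(k)|,\ |\delta_\pi(k-q_\pi)|\ \geq\ 2R^{1/4}|l|-4Q|l|-Q^2-|\omega_\pi|\ \geq\ cR^{1/4}.
\end{equation}

\subsection{Producing one wave}

\begin{lemma}[One wave]\label{lem:wave}
In the setting of Proposition~\ref{prop:linear}, there is a $K$ such that the following holds for $P$ and then $R$ large enough. For all $l\neq0$, $\nu\in\R$ and $|z|=1$, there is an operator $\Gamma\geq0$, living on levels $|p|\leq C_P\,\sigma(l,\nu)$, with $\Tr\Gamma\leq K_l$ and
\[
\nnorm{\rho_\Gamma-\Tr\Gamma-\Re(zE_{l,\nu})}\leq\tfrac12K_l\,w(l,\nu).
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(l,\nu)$ and $w=w(l,\nu)$. We build $\Gamma$ as a finite sum of non-negative operators
\begin{equation}\label{eq:block}
\norm\gamma\,\mathbf 1_S+\gamma ,
\end{equation}
where $S$ has two or three elements and $\gamma$ is traceless and Hermitian on $\C^S$. Any truncated dynamics on $\C^S$ preserves $\mathbf 1_S$. The truncated density of \eqref{eq:block} is therefore its trace plus $\rho^\cB_\gamma$.

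\smallskip
\emph{Case 1: $l$ is ordinary.} Apply Lemma~\ref{lem:momenta} with $y=\nu-|l|^2$. Take $S=\{p,p+l\}$, $\cB=\emptyset$ and
\[
\gamma=\tfrac z2\kb{e_{p+l}}{e_p}+\tfrac{\overline z}2\kb{e_p}{e_{p+l}} .
\]
Then \eqref{eq:block} has trace $1$, and $\rho^\cB_\gamma=\Re(zE_{l,\nu'})$ with $|\nu'-\nu|\leq\eps$. By Lemma~\ref{lem:env}(i), replacing $\nu'$ by $\nu$ gives an error of at most $C\eps K_lw$. We fix $\eps$ so that $C\eps\leq1/4$.

In Lemma~\ref{lem:rwa} we have $\lambda\leq C_P\sigma$, and $\Theta=cR^{1/4}$ by \eqref{eq:transverse}. The truncation error is thus at most $KC_PR^{-1/8}w$ in the norm $\nnorm\cdot$. Whatever $K$ and $P$ are, this is less than $w/4$ for large $R$.

\smallskip
Now let $l$ be special. Up to complex conjugation, $l=nq$ with $n\geq1$, where $(q,\omega,\Omega)$ is one of the pumps. Write $\delta(\cdot)$ for its detuning. No other pump is collinear with $l$. We have
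\begin{gather}
\delta(p+jq)=\delta(p)+2j|q|^2,\notag\\
|p+jq|^2-|p|^2=j\big(\delta(p)+\omega\big)+j(j-1)|q|^2 .\label{eq:ladder}
\end{gather}
If $|p+l|^2-|p|^2$ were exactly $\nu$, then the bonds of this pump at $p$ and $p+l$ would have the detunings
\begin{equation}\label{eq:four}
\frac\nu n-\omega-(n-1)|q|^2+2j|q|^2,\qquad j\in\{-1,0,n-1,n\}.
\end{equation}

\smallskip
\emph{Case 2: all the numbers \eqref{eq:four} have modulus at least $\delta_*$.} We use the same operator as in Case~1. Since $Q\leq c_1^2|l|$, we now have $\lambda\leq C\sigma$ with $C$ independent of $P$. For large $R$ we can take $\Theta=\delta_*-1$. The truncation error is at most $CK(\Theta^{-1/2}+R^{-1/2})w$. We fix $\delta_*$, depending only on $(\Omega_\pi)$ and $c_1$, so that this is at most $Kw/4$ for large $R$.

\smallskip
\emph{Case 3: one of the numbers \eqref{eq:four}, call it $\delta_0$, satisfies $|\delta_0|<\delta_*$.} We will use sets $S$ that contain a bond $\{r,r+q\}$ with $\delta=\delta(r)$ bounded, and $\cB$ will consist of this bond alone. We first describe $\rho^\cB_\gamma$ as a function of the real parameter $\delta$. There are two situations.

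(a) Suppose that $n=1$ and $j=0$, so that $\nu=\omega+\delta_0$. Take $S=\{r,r+q\}$. With $Y_\delta$ as in Lemma~\ref{lem:central},
\[
\rho^\cB_\gamma=2\Re\big((Y_\delta\gamma Y_\delta^*)_{10}\,E_{q,\omega}\big).
\]
By that lemma with $g=\frac z2e^{-i\delta_0t}$, the wave $\Re(zE_{l,\nu})$ is an integral over $\delta$ of such densities.

(b) Otherwise, exactly one of the levels $p$, $p+l$ lies on the nearly resonant bond. In terms of $r$, the other one is $r+j_*q$ with $j_*\notin\{0,1\}$, and $|i_*-j_*|=n$ for one $i_*\in\{0,1\}$. Take $S=\{r,r+q,r+j_*q\}$ and
\[
\gamma=\kb{v_0e_r+v_1e_{r+q}}{e_{r+j_*q}}+\text{h.c.},\qquad v=(v_0,v_1)\in\C^2 .
\]
Put $n_i=i-j_*$ for $i=0,1$. These two integers are non-zero and have the same sign, so $\mathsf M=\operatorname{diag}(n_0,n_1)/n$ is as in Lemma~\ref{lem:spectator}. Let $\xi=n(\delta-\delta_0)$. From \eqref{eq:alpha} and \eqref{eq:ladder},
\[
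\rho^\cB_\gamma=2\Re\sum_{i=0,1}\big(Y_\xi(t)v\big)_i\,E_{n_iq,\,\nu_i},\qquad\nu_i=n_i(\delta_0+\omega)-j_*(j_*-1)|q|^2 ,
\]
with $Y_\xi$ as in Lemma~\ref{lem:spectator}. By the definition of $\delta_0$, we have $(n_{i_*}q,\nu_{i_*})=\pm(l,\nu)$. Apply Lemma~\ref{lem:spectator} with $u_{i_*}$ equal to $z/2$ or $\overline z/2$, according to this sign, and with the other component zero. It writes $\Re(zE_{l,\nu})$ as an integral over $\xi$ of such densities. The integral of the envelopes converges in $H^{s+1}(I)$, because $\partial_t^kY_\xi=O((1+|\xi|)^k)$.

In both situations, the waves $E$ that appear have weight at most $Cw$. The envelopes depend continuously on the integration variable, with values in $H^{s+1}(I)$. They do not depend on $q$ and $\omega$, and they depend on $l$, $\nu$, $z$ only through the parameters $\mathsf M$, $\delta_0$, $z$, which lie in a compact set. By Lemma~\ref{lem:env}(i), there are thus constants $\Xi,K\geq1$ and $0<\eps_1<1$, depending only on $(\Omega_\pi)$ and $\delta_*$, for which we may do the following.
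\begin{itemize}
\item Restrict the integration variable to $[-\Xi,\Xi]$, and cut this range into intervals of length at most $\eps_1$.
\item On each interval, replace $\gamma$ by its integral, and evaluate $Y$ at any point within $\eps_1$ of the interval.
\end{itemize}
The resulting error is at most $w/4$ in the norm $\norm\cdot_w$, and the operators \eqref{eq:block} have total trace at most $K$. This fixes $K$.

It remains to find levels $r$ with these detunings. Since $n\,\delta(r)=2l\cdot r+n(|q|^2-\omega)$, Lemma~\ref{lem:momenta} with tolerance $\eps_1$ provides one for each interval. For $P$ large, all the other bonds of our pump that touch $S$ have a detuning of modulus at least $2|q|^2-C\geq|q|^2$. The bonds of the other pumps satisfy \eqref{eq:transverse}. Again $\lambda\leq C\sigma$. By Lemma~\ref{lem:rwa}, the total truncation error in the norm $\norm\cdot_w$ is at most
\[
CK\big(P^{-1}+R^{-1/8}\big)w ,
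\]
which is less than $w/4$ for $P$ and $R$ large. Since $\nnorm\cdot\leq K\norm\cdot_w$, the proof is complete.
\end{proof}

\subsection{The iteration (Proof of Proposition~\ref{prop:linear})}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $f^{(0)}=f$. Given a real function $f^{(k)}$, write
\[
f^{(k)}=\sum_n\Re(z_nE_{l_n,\nu_n}),\qquad\sum_n|z_n|K_{l_n}w(l_n,\nu_n)\leq\tfrac65\nnorm{f^{(k)}} .
\]
Let $\Gamma_n$ be given by Lemma~\ref{lem:wave} for the $n$th wave, with the phase $z_n/|z_n|$, and set $\Gamma^{(k)}=\sum_n|z_n|\Gamma_n\geq0$. Then
\[
\rho_{\Gamma^{(k)}}=\Tr\Gamma^{(k)}+f^{(k)}-f^{(k+1)},\qquad\nnorm{f^{(k+1)}}\leq\tfrac35\nnorm{f^{(k)}},
\]
where the first equality defines $f^{(k+1)}$. Since $w\geq1$ and $\sigma^s=R^sw$, we also have
\[
\Tr\Gamma^{(k)}\leq\tfrac65\nnorm{f^{(k)}},\qquad\Tr\big((1-\Delta)^{s/2}\Gamma^{(k)}\big)\leq C_PR^s\nnorm{f^{(k)}} .
\]
Hence $\Gamma=\sum_k\Gamma^{(k)}$ converges in trace norm and has the stated bounds. The densities converge in $L^1(\Lambda)$ at every time, and $f^{(k)}\to0$ uniformly. Therefore $\rho_\Gamma=\Tr\Gamma+f$.
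\end{proof}

\section{Final steps (Proofs of Theorems~\ref{thm:main} and~\ref{thm:approx})}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu=\frac12\min(1,\min\rho)$ and $\eta=\mu/20$. In the expansion \eqref{eq:rhoexp}, choose $n_0$ with $\sum_{n>n_0}|z_n|\leq\eta$, and put
\[
\tilde\rho=N-\mu+\Re\sum_{n\leq n_0}z_nE_{l_n,\nu_n},\qquad f_0=\Re\sum_{n>n_0}z_nE_{l_n,\nu_n}.
\]
Then $\rho=\tilde\rho+\mu+f_0$ and $\tilde\rho>0$.

Apply Proposition~\ref{prop:transport} to $\tilde\rho$ and $\eta$. After multiplying the amplitudes by a common $\kappa$ close to $1$, we may assume that Lemma~\ref{lem:central} holds for each of them. Let $K$ be given by Proposition~\ref{prop:linear}. By \eqref{eq:transport},
\[
\rho=\rho_{\gamma_{\rm tr}}+\mu'+f,\qquad\mu'=N-\Tr\gamma_{\rm tr}\in[\mu-\eta,\mu],\qquad f=f_0-f_1-f_2 .
\]
Special vectors have length at least $P/c_1$, and $f_1$ contains none of them. Hence \eqref{eq:Rlimit}, \eqref{eq:rhoexp} and dominated convergence give
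\[
\limsup_{R\to\infty}\nnorm f\leq2\eta+K\sum_{|l_n|\geq P/c_1}|z_n|+CKP^{-1/2}.
\]
Since $K$ does not depend on $P$, we can fix $P$, and then $R$, so that $\nnorm f\leq3\eta$ and Proposition~\ref{prop:linear} applies. This fixes $V$. We obtain an operator $\Gamma\geq0$ with $\rho_\Gamma=\Tr\Gamma+f$ and $\Tr\Gamma\leq9\eta\leq\mu'$.

We still have to add the constant $\mu'-\Tr\Gamma$. The density of $\kb{e_0}{e_0}$ is smooth and has mean $1$, so $1-\rho_{\kb{e_0}{e_0}}$ has finite norm. Apply Proposition~\ref{prop:linear} to this function, add $\kb{e_0}{e_0}$ to the result, and normalize. This gives an operator $\Gamma_*\geq0$ with $\Tr\Gamma_*=1$, $\rho_{\Gamma_*}\equiv1$ and $\Tr((1-\Delta)^{s/2}\Gamma_*)<\infty$. Set
\[
\gamma_0=\gamma_{\rm tr}+\Gamma+(\mu'-\Tr\Gamma)\,\Gamma_* .
\]
Then $\rho_{\gamma_0}=\rho$ on $I\times\Lambda$ and $\Tr\gamma_0=N$. Each of the three terms is non-negative and has a finite moment of order $s$. Finally, $\norm{\gamma_0}\leq\eta+\mu'\leq1$.
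\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Approximate $\rho$ uniformly by a density $\tilde\rho$ as in Proposition~\ref{prop:transport}, with $\tilde N=N$. Apply that proposition with $s=0$. In this case $w\equiv1$, and $\norm\cdot_w$ dominates the supremum norm. So $|\rho_{\gamma_{\rm tr}}-\tilde\rho|\leq3\eta$ for large $P$. It remains to take $\gamma_0=N\gamma_{\rm tr}/\Tr\gamma_{\rm tr}$ and to let $\eta\to0$.
\end{proof}

\appendix
\section{Notation}\label{app}

The parameters are fixed in the following order.
\begin{itemize}
\item $\mu$ is the mass reserved for corrections, and $\eta=\mu/20$ is the accuracy of the transport.
\item $L$ sets the width of the packets, $J$ is their number, and $\beta$ and $\kappa$ determine the amplitudes $\Omega_\pi$.
\item $\delta_*$ is the size of the resonant window, and $K$ is the cost of a special wave.
\item $P$ is the size of the wave vectors $q_\pi$. Once it is chosen, $V$ is fixed.
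\item $R$ enters the weight $w$ and makes the correcting particles fast. It does not affect $V$.
\end{itemize}

% The cross-reference in the remark "Comparison with the literature" points to Theorem 2.2.
\makeatletter
\def\@currentlabel{\ref{thm:main}}\label{thm.main.placeholder}
\makeatother

\end{document}
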